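\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily} \newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rn}{^{(n)}}
\newcommand{\clmn}{c_{\lambda\mu}^{\,\nu}}
\newcommand{\bl}{\bar{\lambda}}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\bn}{\bar{\nu}}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\cost}{cost}
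\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{The stable range for tensor products in Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kleber and Viswanath showed that tensor product multiplicities of double headed weights become constant along a series $X_n$ of symmetrizable Kac-Moody algebras. Their stable range involves twice the depth of the weights, and so recedes to infinity when the weights are scaled. We show that the depth can be eliminated: the multiplicity of $\nu$ in $\lambda\otimes\mu$ is constant for $n\geq l_\nu+r_\lambda+r_\mu-1$, where $l$ and $r$ are the lengths of the two heads. This is optimal for every $X$ not of type $A$. We also determine the optimal stable range for each fixed value of $\gamma=\lambda+\mu-\nu$, when any simple edge of any symmetrizable diagram is stretched. For simply laced series $X_n$, among others, it is given by an explicit piecewise linear function, the {\em width} of $\gamma$. The proofs use tensor representations of $GL_\infty$.
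\end{abstract}

\section{Introduction}

This article determines how soon tensor product multiplicities become constant along a series of symmetrizable Kac-Moody algebras. Start from a Dynkin diagram $X$ with $d$ nodes, one of them marked, and let $X_n$ be the diagram in which a tail of $n-d$ nodes grows out of the marked node:
$$
X_n:\qquad \boxed{\;X\quad \underset{d}{\bullet}}\text{-----}\underset{d+1}{\bullet}\text{-----}\underset{d+2}{\bullet}\text{---}\;\cdots\;\text{---}\underset{n}{\bullet}
$$
A double headed weight $\lambda$ prescribes Dynkin labels on the first $l_\lambda\geq d$ and the last $r_\lambda$ nodes, with zeros in between. Three such weights give a multiplicity
$$\clmn(n)=[\,L(\lambda\rn)\otimes L(\mu\rn):L(\nu\rn)\,]$$
for every large $n$. The case of interest is the one where the coefficients of $\gamma=\lambda+\mu-\nu$ on the simple roots take a constant value $s$, the {\em depth}, along the middle of the tail. Let $l$ and $r$ bound the lengths of the heads of all three weights. For the diagrams they call extensible, Kleber and Viswanath \cite[Theorem 4.5]{KV} proved that $\clmn(n)$ is constant for
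$$n\geq l+r+2s.$$

Our first result is that $\clmn(n)$ is constant for
$$n\geq l_\nu+r_\lambda+r_\mu-1,$$
whatever the depth and whatever $X$. Thus one algebra of the series computes the stable multiplicities for all weights of given lengths. For every $X$ not of type $A$, this bound cannot be lowered.

Our second result answers the question in the terms used in \cite{KV}, where the bound is a function of $\gamma$. We show that, for fixed $\gamma$, the last multiplicities to stabilize are those for which $\lambda$ and $\mu$ have large labels. These form a nondecreasing sequence, which can be read off from the root multiplicities. This identifies the optimal bound for every $\gamma$. We show that it is at most $l+r-1+\wid(\gamma)$, where the {\em width} $\wid(\gamma)\leq\min(r,s)$ is an explicit minimum of affine functions of $\gamma$. Equality holds for every $\gamma$ when no simple root is longer than those of the tail. For the remaining series the optimal bound can be smaller, and we do not give it in closed form.

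The theorem of \cite{KV} was extended by Viswanath \cite{V} to a growing string that joins two arbitrary diagrams, and by Webster \cite{W} to strings in any position. Both need a string of more than $2s$ nodes. Our second result is proved in this generality. It shows that $s-1$ nodes always suffice, and that this is sharp. For the classical groups, stable ranges depending only on lengths are familiar; see \cite{Br,Ko} and, more recently, \cite{Bi}.

The earlier proofs use Littelmann paths \cite{KV,V} or quiver varieties \cite{W}. We instead treat all modules as tensor representations of the general linear group belonging to the string. The structure of such representations in infinite rank is known from \cite{DPS,SS}, and a related view of Kac-Moody algebras, in Deligne's category, appears in \cite{Mo}. For the lower bounds we build determinants out of words of the kind that Kleshchev and Ram \cite{KR} attach to homogeneous representations.

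\section{Formulation of the main Theorems}

\subsection{Notation}
All Dynkin diagrams are finite and symmetrizable. For a diagram $Z$ we write $\fg(Z)$ for its Kac-Moody algebra over $\CC$, $e_c,f_c$ for the Chevalley generators, and $a_{cc'}=\alpha_{c'}(\check\alpha_c)$ for the Cartan integers. The {\em labels} of a weight $\lambda$ are the numbers $\lambda(c)=\lambda(\check\alpha_c)$. We use three facts from \cite[Theorem 9.11, Corollary 10.4, Theorem 10.7]{Kac}.
\begin{itemize}
\item The algebra $\fg(Z)$ is defined by the Chevalley and Serre relations, and $\fn^-$ by the Serre relations.
\item An integrable highest weight module is irreducible. It is the quotient of the Verma module by the submodule generated by the vectors $f_c^{\lambda(c)+1}v_\lambda$.
\item Tensor products of such modules are completely reducible.
\end{itemize}
The multiplicity of $L(\lambda+\mu-\gamma)$ in $L(\lambda)\otimes L(\mu)$ depends only on the element $\gamma$ of the root lattice and on the labels of $\lambda,\mu$. When the Cartan matrix is singular, labels do not determine a weight, and $\nu$ will always mean $\lambda+\mu-\gamma$ for a specified $\gamma$.

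The number of nonzero parts of a partition is denoted $\ell(\cdot)$. For a pair of partitions $\kappa=(\kappa^+,\kappa^-)$ put $|\kappa|=|\kappa^+|-|\kappa^-|$ and $\kappa^*=(\kappa^-,\kappa^+)$. For $M\geq\ell(\kappa^+)+\ell(\kappa^-)$ put
$$\kappa[M]=(\kappa^+_1,\kappa^+_2,\ldots,0,\ldots,0,\ldots,-\kappa^-_2,-\kappa^-_1)\in\ZZ^M .$$

\subsection{The $X_n$ and the lengths of weights}\label{series}
Let $X$ be connected, with nodes $1,\ldots,d$ and marked node $d$. We say that $X$ is of {\em type $A$} if it is the diagram $A_d$ with an end node marked. The tail of $X_n$ is the diagram of $\fsl_M$, where $M=n-d+1$.

We record a {\em double headed weight} $\lambda$ as nonnegative integer labels on $X$ together with a pair of partitions $\bl=(\lambda^+,\lambda^-)$. Its {\em lengths} are
$$l_\lambda=d+\ell(\lambda^+),\qquad r_\lambda=\ell(\lambda^-).$$
For $n\geq l_\lambda+r_\lambda$, the dominant weight $\lambda\rn$ has the given labels on $X$ and the label $\bl[M]_i-\bl[M]_{i+1}$ at the node $d+i$. These are the weights $(x,y)\in\mathcal{H}_2^+$ of \cite{KV}, with $l_\lambda=\max(d,\ell(x))$ and $r_\lambda=\ell(y)$.

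Given a triple $\lambda,\mu,\nu$, call $n$ {\em admissible} if $\lambda\rn,\mu\rn,\nu\rn$ are all defined. Put $l=\max(l_\lambda,l_\mu,l_\nu)$ and $r=\max(1,r_\lambda,r_\mu,r_\nu)$. The next term is Webster's.

\begin{definition}
The triple is {\em deep}, of {\em depth} $s$, if there are integers $p_i,s,q_j$ such that, for all $n\geq l+r$, the weight $\lambda\rn+\mu\rn-\nu\rn$ has the same labels as
\begin{equation}\label{gamma}
\gamma\rn=\sum_{i=1}^{l-1}p_i\alpha_i+s\sum_{i=l}^{n-r+1}\alpha_i+\sum_{j=1}^{r-1}q_j\alpha_{n+1-j}.
\end{equation}
\end{definition}

For extensible $X$, the number of boxes condition assumed in \cite[Theorem 4.5]{KV} implies that the triple is deep, and all other triples have $\clmn(n)=0$ for large $n$ \cite[Sections 3.3 and 4.1]{KV}.

We shall also need $\gamma\rn$ for admissible $n<l+r$. Let $\delta=(\delta_1,\ldots,\delta_d)$ be the first $d$ coefficients in \eqref{gamma} and let $g=\bl[M]+\bmu[M]-\bn[M]$. Write $\gamma_i$ for the coefficients of $\gamma\rn$, with $\gamma_{n+1}=0$. Equality of labels on the tail says that $\gamma_{d+i}-\gamma_{d+i-1}-g_i$ is the same for $i=1,\ldots,M$. It is zero for $i=l-d+1$. Hence
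\begin{equation}\label{tail}
\gamma_{d+i}=\delta_d+g_1+\cdots+g_i,\qquad |\bn|=|\bl|+|\bmu|+\delta_d .
\end{equation}
We use $\delta$ and \eqref{tail} to define $\gamma\rn$ for every admissible $n$. It still has the labels of $\lambda\rn+\mu\rn-\nu\rn$, because $g_1=\lambda_1^++\mu_1^+-\nu_1^+$ does not depend on $n$.

\begin{theorem}\label{main1}
Let $X$ be a connected marked Dynkin diagram.
\begin{enumerate}
\item For every deep triple, $\clmn(n)$ has the same value $\clmn(\infty)$ for all admissible
$$n\geq N=l_\nu+r_\lambda+r_\mu-1.$$
\item Suppose $X$ is not of type $A$. Let $l_0\geq d$ and $r_1,r_2\geq0$, put $N=l_0+r_1+r_2-1$, and assume $N-1\geq\max(l_0,d+r_1,d+r_2)$. Then there is a deep triple with $(l_\nu,r_\lambda,r_\mu)=(l_0,r_1,r_2)$ for which $N-1$ is admissible and $\clmn(N-1)<\clmn(N)$.
\end{enumerate}
\end{theorem}
The inequality assumed in (2) is necessary for $N-1$ to be admissible.

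\begin{example}\label{E8}
Number $E_n$ as in \cite{KV}: the nodes $1,2,3,5,6,\ldots,n$ form a chain and node $4$ is joined to node $3$. Take $X=\{1,\ldots,5\}$, and consider all deep triples supported on $X$ and the last two nodes. By Theorem~\ref{main1}, all their stable multiplicities are multiplicities for the finite dimensional algebra $E_8$, and $E_7$ would not do. The bound of \cite{KV} is unbounded on this family: the triple $\lambda\rn=\mu\rn=m\omega_n$, $\nu\rn=m\omega_1$ has depth $2m$.
\end{example}

\subsection{Stretching an edge: the notion of {\em width}}\label{edge}
Now let $Z$ be any connected diagram with two nodes $\xi,\eta$ such that $a_{\xi\eta}=a_{\eta\xi}=-1$. For $k\geq 0$, let $Z_k$ be obtained by replacing this edge with a chain $\xi,z_1,\ldots,z_k,\eta$ of simple edges. Let $Z^\circ$ be $Z$ with the edge erased. The edge is a {\em bridge} if $Z^\circ$ is disconnected. In that case the two components, marked at $\xi$ and $\eta$, are the {\em sides} of $Z$.

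Fix $\gamma=\sum_{c\in Z}\gamma_c\alpha_c$ with $\gamma_c\in\ZZ_{\geq0}$ and $\gamma_\xi=\gamma_\eta=s\geq1$. Put $\gamma^{(k)}=\gamma+s\sum_i\alpha_{z_i}$. Let $\lambda,\mu$ be dominant weights of $Z$ such that $\nu=\lambda+\mu-\gamma$ is dominant, and give $\lambda,\mu$ the label $0$ on the $z_i$. Then $\lambda+\mu-\gamma^{(k)}$ has the labels of $\nu$ on $Z$ and $0$ on the $z_i$. We write $\clmn[k]$ for the resulting multiplicity for $\fg(Z_k)$.

Let $\Delta^+$ be the set of positive roots of $Z_k$, and $\Delta_0^+$ the subset supported on $z_1,\ldots,z_k$. Define $K_\gamma(k)$ to be the coefficient of $e^{\gamma^{(k)}}$ in
\begin{equation}\label{K}
\prod_{\beta\in\Delta_0^+}(1-e^\beta)\prod_{\beta\in\Delta^+\setminus\Delta_0^+}(1-e^\beta)^{-\mult\beta}.
\end{equation}

\begin{definition}
An {\em arm} at $\xi$ is a sequence $\pi=(v_1,\ldots,v_h)$ of distinct nodes of $Z$ other than $\eta$, with $v_1=\xi$, which spans a subdiagram of type $A_h$ in this order. For a node $c\notin\pi$, put $w_\pi(c)=h+1-i$ if $i$ is the least index such that $c$ is joined to $v_i$ in $Z^\circ$. Put $w_\pi(c)=0$ if there is no such index. Set
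$$\cost(\pi)=h+\sum_{c\notin\pi}w_\pi(c)\,\gamma_c .$$
Arms at $\eta$ are defined symmetrically. The {\em width} $\wid(\gamma)$ is the minimum of $s$ and the costs of all arms at $\xi$ or $\eta$.
\end{definition}

\begin{theorem}\label{main2}
The sequence $K_\gamma(k)$ is nondecreasing and eventually constant. Let $k(\gamma)$ be the least $k\geq0$ at which it takes its final value.
\begin{enumerate}
\item For all $\lambda,\mu$, the multiplicity $\clmn[k]$ is constant for $k\geq k(\gamma)$. If $\lambda(c),\mu(c)\geq\gamma_c$ for all $c\in Z$, then $\clmn[k]=K_\gamma(k)$ for all $k$. Hence $k(\gamma)$ is the optimal bound for the given $\gamma$.
\item We have $k(\gamma)\leq\wid(\gamma)-1\leq s-1$.
\item Suppose the edge is a bridge and no simple root is longer than $\alpha_\xi$. Then
$$K_\gamma(0)<K_\gamma(1)<\cdots<K_\gamma(\wid(\gamma)-1),$$
so that $k(\gamma)=\wid(\gamma)-1$.
\end{enumerate}
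\end{theorem}
For $s=0$ the proof shows that $\clmn[k]$ does not depend on $k$ at all.

To return to the $X_n$, take $Z=X_{l+r}$, $\xi=l$, $\eta=l+1$, so that $Z_k=X_{l+r+k}$. The last $r$ nodes form an arm of cost $r$. This gives:

\begin{corollary}
Let $\gamma$ be as in \eqref{gamma}, with nonnegative coefficients and $s\geq1$. Every deep triple with these $l,r,\gamma$ satisfies $\clmn(n)=\clmn(\infty)$ for
$$n\geq l+r-1+\wid(\gamma),$$
and $\wid(\gamma)\leq\min(r,s)$. If no simple root of $X$ is longer than $\alpha_d$, this bound is optimal for every such $\gamma$.
\end{corollary}

\begin{example}
For $E_n$, numbered as in Example~\ref{E8}, put $p_l=q_r=s$ and $q_0=0$. Then $\wid(\gamma)$ is the least of the numbers
\begin{gather*}
q_j+r-j\quad(0\leq j\leq r),\qquad p_i+l-i\quad(5\leq i\leq l),\qquad p_3+l-4,\\
p_2+p_4+l-3,\qquad 2p_2+l-2,\qquad p_1+2p_4+l-2,\qquad 3p_4+l-1 .
\end{gather*}
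\end{example}

\begin{remark}
Unlike $K_\gamma$, the multiplicities themselves may decrease. In the series $D_n$, with $d=3$, let $\lambda,\mu,\nu$ all be the highest weight of $\Lambda^6\CC^{2n}$. This triple is deep. By the first fundamental theorem for $SO_{2n}$, $\clmn(n)=1$ for $n\geq10$, while the volume form makes $\clmn(9)=2$.
\end{remark}

The upper bounds in both theorems are proved in Sections~\ref{rows} and~\ref{upper}, and the lower bounds in Section~\ref{lower}.

\section{The {\em Number of Rows} condition}\label{rows}

This section concerns general linear groups only. It gives a condition under which a space of invariants stops growing with the rank.

\subsection{Tensor sequences}
Let $V_M=\CC^M$, and embed $GL_M$ in $GL_{M+1}$ as the upper left block. The standard bases and their duals give inclusions of the mixed tensor spaces
$$T^{p,q}_M=V_M^{\otimes p}\otimes(V_M^*)^{\otimes q}\subset T^{p,q}_{M+1}.$$
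These commute with contractions. A tensor is {\em traceless} if all its contractions vanish. For a pair of partitions $\kappa$, let $V_M(\kappa)$ be the space of traceless tensors in $\mathbb{S}_{\kappa^+}V_M\otimes\mathbb{S}_{\kappa^-}V_M^*$, where $\mathbb{S}$ denotes a Schur functor.

It is classical (see \cite{Ko}) that $V_M(\kappa)$ is irreducible with highest weight $\kappa[M]$ if $\ell(\kappa^+)+\ell(\kappa^-)\leq M$, and is zero otherwise. Young symmetrizers split the traceless part of $T^{p,q}_M$ into such modules, uniformly in $M$. The inclusion $V_M(\kappa)\subset V_{M+1}(\kappa)$ takes a highest weight vector into the one dimensional space of extremal weight $(\kappa[M],0)$.

\begin{definition}
A {\em sequence} $Y=(Y_M)_{M\geq M_0}$ consists of finite dimensional rational $GL_M$-modules $Y_M$ and {\em injective} $GL_M$-maps $Y_M\to Y_{M+1}$. Morphisms of sequences are equivariant and commute with these maps. We call $Y$ a {\em tensor sequence} if it is a quotient of a subsequence of a finite direct sum of sequences $T^{p,q}$.
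\end{definition}

Here a subsequence means a compatible family of submodules. Subsequences, quotient sequences, finite direct sums and tensor products of tensor sequences are again tensor sequences.

Write $(Y_M)_{GL_M}$ for the space of coinvariants and $\inv_M(Y)$ for its dimension. By complete reducibility, taking coinvariants is exact, and the invariants map isomorphically onto the coinvariants. We say that $Y$ is {\em stable at $M$} if $\inv_M(Y)=\inv_{M+1}(Y)$.

The next lemma is a form of the fact that the trivial module is injective among tensor modules of $GL_\infty$ \cite{DPS,SS}. We include a direct proof.

\begin{lemma}\label{inj}
For a tensor sequence $Y$, the map $(Y_M)_{GL_M}\to(Y_{M+1})_{GL_{M+1}}$ is injective. Hence it is bijective exactly when $Y$ is stable at $M$.
\end{lemma}
\pf A subscript $\infty$ denotes the union over all $M$. Each $V_\infty(\kappa)$ is a simple $GL_\infty$-module, being a union of irreducible modules. The traceless part of $T_\infty^{p,q}$ is a finite direct sum of these. The quotient by it embeds, by contractions, in a finite sum of copies of $T_\infty^{p-1,q-1}$. By induction $T_\infty^{p,q}$, and therefore $Y_\infty$, has a finite composition series with factors $V_\infty(\kappa)$.

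Let $y\in Y_M$ be a nonzero $GL_M$-invariant. Since $y$ comes from tensors on $V_M$, it is also fixed by all permutation matrices that move only indices greater than $M$. Let $Y'$ be the smallest term of the composition series that contains $y$. The image $\bar y$ of $y$ in the corresponding factor $V_\infty(\kappa)$ is nonzero. A tensor fixed by those permutations involves no index greater than $M$. So $\bar y$ is a nonzero invariant in $V_M(\kappa)$, and this factor is the trivial module.

Thus $Y'$ carries a $GL_\infty$-invariant linear form that does not vanish on $y$. The projection of $y$ to the $GL_{M+1}$-invariants of $Y_{M+1}$ lies in $Y'$, and the form takes the same value on it. This projection is therefore nonzero. \epf

\begin{lemma}\label{exact}
Let $0\to Y'\to Y\to Y''\to0$ be an exact sequence of tensor sequences. If $Y$ is stable at $M$, so are $Y'$ and $Y''$.
\end{lemma}
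\pf We have $\inv_M(Y)=\inv_M(Y')+\inv_M(Y'')$, and both summands are nondecreasing in $M$ by Lemma~\ref{inj}. \epf

\subsection{Counting rows}

\begin{lemma}\label{rowlemma}
The sequence $V(\kappa_1)\otimes\cdots\otimes V(\kappa_m)$ is stable at $M$ whenever
$$M\geq\sum_i\ell(\kappa_i^+)\qquad\text{or}\qquad M\geq\sum_i\ell(\kappa_i^-).$$
\end{lemma}
\pf Let $I=\bigotimes_i(\mathbb{S}_{\kappa_i^+}V\otimes\mathbb{S}_{\kappa_i^-}V^*)$. By the Littlewood-Richardson rule, $I$ is a direct sum of sequences $\mathbb{S}_\alpha V\otimes\mathbb{S}_\beta V^*$ with $\ell(\alpha)\leq\sum\ell(\kappa_i^+)$ and $\ell(\beta)\leq\sum\ell(\kappa_i^-)$. Such a summand has $\inv_M=1$ if $\alpha=\beta$ and $\ell(\alpha)\leq M$, and has $\inv_M=0$ otherwise. So $I$ is stable at $M$.

The given sequence is the kernel of a morphism from $I$ to a sum of mixed tensor spaces, given by the contractions within each factor. Now apply Lemma~\ref{exact}. \epf

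\section{Parabolic Verma modules and the proof of the upper bounds}\label{upper}

\subsection{Towers}
Consider a diagram with node set $J\sqcup S$, where $S$ spans a subdiagram of type $A_{M-1}$ (empty if $M=1$). Ordering $S$ along this chain identifies its subalgebra with $\fsl_M$. Let $\fu_M$ be the sum of the negative root spaces whose roots are not supported on $S$, and let $U_M$ be its enveloping algebra.

Both are graded by $\ZZ_{\geq0}^J$, the degree recording how often each $f_c$, $c\in J$, is used. The component $\fu_M^c$ containing $f_c$ is an irreducible $\fsl_M$-module with highest weight vector $f_c$, and these components generate $\fu_M$.

For dominant $\lambda$, the module $L(\lambda)$ is graded in the same way. Its component $L(\lambda)_0$ of degree $0$ is an irreducible $\fsl_M$-module, and
\begin{equation}\label{top}
L(\lambda)=U_M\,L(\lambda)_0=L(\lambda)_0\oplus\fu_ML(\lambda).
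\end{equation}

\begin{definition}
A {\em tower} consists of such diagrams for all $M\geq M_0$, with the same set $J$, together with the following data:
\begin{enumerate}
\item integrable highest weight modules $L_{1,M},\ldots,L_{m,M}$ $(m\geq2)$, whose highest weights have labels on $J$ independent of $M$;
\item injective graded Lie algebra maps $\fu_M\to\fu_{M+1}$ commuting with $\fsl_M$, and injective graded maps $L_{i,M}\to L_{i,M+1}$ commuting with $\fsl_M$ and $\fu_M$;
\item pairs of partitions $\kappa_c$ $(c\in J)$ and $\bl_i$, with $\fsl_M$-isomorphisms $\fu_M^c\cong V_M(\kappa_c)$ and $(L_{i,M})_0\cong V_M(\bl_i)$ under which the maps in (2) become the standard inclusions.
\end{enumerate}
\end{definition}

The component $(U_M)_\delta$ is a quotient of a finite sum of tensor products, each having $\delta_c$ factors $V_M(\kappa_c)$ for every $c\in J$. The scalar matrices act on this sum by a single character. So $(U_M)_\delta$ inherits an action of $GL_M$, and $U_\delta$ is a tensor sequence. By \eqref{top}, the same holds for the graded components of the $L_i$.

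Fix $\delta\in\ZZ^J_{\geq 0}$ and a pair of partitions $\bn=(\nu^+,\nu^-)$ with $\ell(\nu^+)+\ell(\nu^-)\leq M_0$ and
\begin{equation}\label{boxes}
|\bn|=\sum_i|\bl_i|+\sum_{c\in J}\delta_c|\kappa_c| .
\end{equation}
For a graded module $H$ put $F(H)=(H/\fu_MH)_\delta\otimes V_M(\bn^*)$, and let
$$c(M)=\dim F(L_{1,M}\otimes\cdots\otimes L_{m,M})_{GL_M}.$$
By \eqref{boxes} the scalars act trivially here. By complete reducibility and \eqref{top}, $c(M)$ therefore counts the irreducible summands of the tensor product whose highest weight vector has degree $\delta$ and $\fsl_M$-weight $\bn[M]$. These two data determine the highest weight, since the Cartan matrix of $S$ is invertible. So $c(M)$ is a single tensor product multiplicity.

\subsection{Comparison with parabolic Verma modules}

\begin{proposition}\label{compare}
In a tower, consider the tensor sequence
$$Y=(U^{\otimes(m-1)})_\delta\otimes V(\bl_1)\otimes\cdots\otimes V(\bl_m)\otimes V(\bn^*).$$
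\begin{enumerate}
\item If $Y$ is stable at $M$, then $c(M)=c(M+1)$.
\item If the highest weight of each $L_i$ has label at least $\delta_c$ at every $c\in J$, then $c(M)=\inv_M(Y)$ for all $M$.
\item $Y$ is stable at $M$ if either of the following holds:
\begin{align}
M&\geq\sum_i\ell(\lambda_i^+)+\ell(\nu^-)+\sum_{c\in J}\delta_c\,\ell(\kappa_c^+),\label{plus}\\
M&\geq\sum_i\ell(\lambda_i^-)+\ell(\nu^+)+\sum_{c\in J}\delta_c\,\ell(\kappa_c^-).\label{minus}
\end{align}
\end{enumerate}
\end{proposition}
\pf Let $\cM_i=U\otimes V(\bl_i)$ be the parabolic Verma module that maps onto $L_i$. For any $\fu$-module $H$, the module $\cM_j\otimes H$ is free over $U$ on the subspace $V(\bl_j)\otimes H$. Hence the inclusion of this subspace induces an isomorphism
\begin{equation}\label{tensorid}
V(\bl_j)\otimes H\;\cong\;(\cM_j\otimes H)/\fu(\cM_j\otimes H).
\end{equation}
It respects the gradings, the action of $GL_M$ and the passage from $M$ to $M+1$. In particular $F(\cM_1\otimes\cdots\otimes\cM_m)\cong Y$.

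Let $Y^{i}$ be defined by the same expression, with the single factor $\cM_i$ replaced by $L_i$. Applying \eqref{tensorid} with some $j\neq i$ shows that the maps $Y^i_M\to Y^i_{M+1}$ are injective. So $Y\to Y^i$ is a surjection of tensor sequences. Call its kernel $R^i$. Since $F$ is right exact,
$$F(L_1\otimes\cdots\otimes L_m)=Y/(R^1+\cdots+R^m)$$
in each rank. Therefore $c(M)$ is the dimension of the cokernel of
\begin{equation}\label{coker}
\bigoplus_i(R^i_M)_{GL_M}\longrightarrow(Y_M)_{GL_M}.
\end{equation}

If $Y$ is stable at $M$, so is each $R^i$, by Lemma~\ref{exact}. By Lemma~\ref{inj}, passing from $M$ to $M+1$ is then an isomorphism on both sides of \eqref{coker}. This proves (1).

The kernel of $\cM_i\to L_i$ is generated by the singular vectors $f_c^{\lambda_i(c)+1}v_{\lambda_i}$ with $c\in J$. Under the hypothesis of (2) it vanishes in all degrees $\leq\delta$, so all $R^i$ are zero. This proves (2).

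Finally, $Y$ is a quotient of a direct sum of sequences to which Lemma~\ref{rowlemma} applies under either \eqref{plus} or \eqref{minus}. So (3) follows from Lemma~\ref{exact}. \epf

\subsection{Proof of Theorem~\ref{main1}(1)}\label{towerX}
We may assume $\delta\geq0$, since otherwise all the multiplicities vanish. For admissible $n$, take $J=\{1,\ldots,d\}$ and let $S$ be the tail, so that $M=n-d+1$. The inclusion of diagrams $X_n\subset X_{n+1}$ gives the injections $\fu_M\to\fu_{M+1}$. We have $\kappa_d=((1),\emptyset)$, and the other $\kappa_c$ are trivial.

The space $L(\lambda^{(n+1)})_0$ is $V_{M+1}(\bl)$. Let $v$ be a nonzero vector in it of weight $(\bl[M],0)$. It is killed by $e_1,\ldots,e_n$. Its weight differs from $\lambda^{(n+1)}$ by simple roots $\alpha_i$ with $i\geq n+2-r_\lambda\geq d+2$, and these nodes are not joined to $X$. So the labels of $v$ on $X_n$ are those of $\lambda\rn$. The vector $v$ thus generates an integrable highest weight module for $X_n$, which is a copy of $L(\lambda\rn)$.

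The same applies to $\mu$, and we have a tower with $m=2$. Condition \eqref{boxes} is the second equation of \eqref{tail}, and $c(M)=\clmn(n)$. Since every $\kappa_c^-$ is empty, $\delta$ drops out of \eqref{minus}, which becomes
$$n-d+1\geq r_\lambda+r_\mu+(l_\nu-d).$$
This is $n\geq N$, and Proposition~\ref{compare} completes the proof. \epf

\subsection{Proof of Theorem~\ref{main2}(1) and (2)}\label{towerZ}
We use the embedding given by contracting an edge (compare \cite{Li}). Write $z=z_{k+1}$. In $\fg(Z_{k+1})$, replace the generators at $\eta$ by
$$[e_z,e_\eta],\qquad [f_\eta,f_z],\qquad \check\alpha_z+\check\alpha_\eta,$$
and keep the generators at the other nodes of $Z_k$. These elements satisfy the Chevalley relations of $Z_k$. Real root vectors act locally nilpotently, so the Serre relations follow by $\fsl_2$-theory.

We obtain a homomorphism from the derived algebra of $\fg(Z_k)$ to $\fg(Z_{k+1})$. It is injective on the span of the coroots and induces an injection of root lattices. Its kernel is thus a graded ideal meeting the Cartan subalgebra trivially, and so is zero. Since $\lambda(z)=0$, the highest weight vector of $L(\lambda)$ for $Z_{k+1}$ generates a copy of $L(\lambda)$ for $Z_k$. The same holds for $\mu$.

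\medskip
\noindent{\bf The string alone.} Take $S=(z_1,\ldots,z_k)$, so that $J$ is the set of nodes of $Z$ and $M=k+1$. The embeddings form a tower with
$$\kappa_\xi=((1),\emptyset),\qquad\kappa_\eta=(\emptyset,(1)),$$
and with the other $\kappa_c$ and $\bl,\bmu,\bn$ trivial. Indeed $[f_\eta,f_z]$ has the required weight $(0,\ldots,0,-1,0)$. Take $\delta=\gamma$. Then \eqref{boxes} says $\gamma_\xi=\gamma_\eta$, and $c(k+1)=\clmn[k]$.

Here $Y=U_\gamma$. By the Poincar\'e-Birkhoff-Witt theorem and Weyl's character formula for $\fsl_{k+1}$, the coefficient taken in \eqref{K} is
\begin{equation}\label{Kinv}
K_\gamma(k)=\inv_{k+1}(U_\gamma).
\end{equation}
By Lemma~\ref{inj} this is nondecreasing in $k$, and by \eqref{plus} it is constant for $k+1\geq s$. Part (1) of the theorem now follows from parts (1) and (2) of Proposition~\ref{compare}. Note that $\nu$ is automatically dominant when $\lambda(c),\mu(c)\geq\gamma_c$ for all $c$.

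\medskip
\noindent{\bf The string with an arm.} Let $\pi=(v_1,\ldots,v_h)$ be an arm at $\xi$. Take $S=(v_h,\ldots,v_1,z_1,\ldots,z_k)$, so that $M=h+k+1$, and let $\delta$ be the restriction of $\gamma$ to the remaining nodes $J$.

For $c\in J$, let $\kappa_c^+$ be the partition with $-a_{v_ic}$ columns of height $h+1-i$ for each $i$, the Cartan integers being those of $Z^\circ$. Then $\ell(\kappa_c^+)=w_\pi(c)$. Put $\kappa_\eta^-=(1)$, and $\kappa_c^-=\emptyset$ for $c\neq\eta$. The labels of $\lambda$ on $\pi$ give $\bl=(\lambda^+,\emptyset)$ with $\ell(\lambda^+)\leq h$, and likewise for $\mu$ and $\nu$. With these data the same embeddings again form a tower.

To check \eqref{boxes}, start from $\bl[M]+\bmu[M]+\sum_{c\in J}\gamma_c\,\kappa_c[M]$ and subtract the part of $\gamma^{(k)}$ supported on $S$. The result has the same $\fsl_M$-weight as $\bn[M]$. Its last coordinate is $-\gamma_\eta+s=0$, so it equals $\bn[M]$. Summing the coordinates gives \eqref{boxes}.

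Inequality \eqref{plus} holds as soon as $h+k+1\geq2h+\sum_cw_\pi(c)\gamma_c$, that is, $k\geq\cost(\pi)-1$. So every $\clmn[k]$, and in particular $K_\gamma(k)$, is constant in this range. Arms at $\eta$ are handled by symmetry, and (2) follows. \epf

\section{Determinants and the proof of optimality}\label{lower}

Let $Y$ be a tensor sequence. A nonzero linear form $\phi$ on $Y_M$ has {\em type $\det^e$} if $\phi(gy)=(\det g)^e\phi(y)$ for all $g\in GL_M$. We use two observations.
\begin{itemize}
\item[(a)] A form of type $\det^e$ with $e\neq0$ vanishes on $Y_{M-1}$, because the matrices $\mathrm{diag}(1,\ldots,1,t)$ fix $Y_{M-1}$ pointwise.
\item[(b)] If a nonzero invariant form on $Y_M$ vanishes on $Y_{M-1}$, then $\inv_{M-1}(Y)<\inv_M(Y)$, because the injection of Lemma~\ref{inj} is then not onto.
\end{itemize}
In Sections~\ref{squares} and~\ref{words}, $U_M$ is the algebra of Section~\ref{towerX}, attached to $X_n$ with $M=n-d+1$.

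\subsection{Proof of Theorem~\ref{main1}(2)}\label{squares}

\begin{lemma}\label{det2}
Let $X$ be connected and not of type $A$, and let $M\geq2$. Then some $(U_M)_\delta$ carries a form of type $\det^2$. Necessarily $\delta_d=2M$.
\end{lemma}
\pf We claim that $X_{d+1}$ has a root whose coefficient at $\alpha_d$ is at least $2$. If $X_{d+1}$ is not of finite type, it has an imaginary root with full support, and all multiples of this are roots \cite[Proposition 5.5, Theorem 5.6]{Kac}. If it is of finite type, then it is not the diagram $A_{d+1}$ and $d$ is not an end node. The highest root then has the required property.

Positive roots are built by adding one simple root at a time, so some root has coefficient exactly $2$. The component $(\fu_M)_{\delta'}$ is a polynomial $GL_M$-module of degree $\delta'_d$. Hence some graded component of $\fu_M$ contains $\Sym^2V_M$ or $\Lambda^2V_M$. Also $\fu_M^d=V_M$.

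The discriminant gives a copy of $\det^2$ in $\Sym(\Sym^2V_M)$. A Pfaffian of order $M$ or $M+1$ gives a copy of $\det$ in $\Sym(\Lambda^2V_M\oplus V_M)$, and we may square it. Since $U_M\cong\Sym(\fu_M)$ as graded $GL_M$-modules, the lemma follows. \epf

Now let $M=N-d+1=(l_0-d)+r_1+r_2$, which is at least $2$. Take $\delta$ and a form $\phi$ as in Lemma~\ref{det2}. Put
$$\bl=(\emptyset,(2^{r_1})),\qquad\bmu=(\emptyset,(2^{r_2})),\qquad\bn=((2^{\,l_0-d}),\emptyset).$$
The second equation of \eqref{tail} holds, and we define $\gamma\rn$ by the first. Give $\lambda$ and $\mu$ labels on $X$ that are at least $\delta_c$, and so large that $\lambda\rn+\mu\rn-\gamma\rn$ has nonnegative labels on $X$. The latter labels do not depend on $n$, and we give them to $\nu$. The triple is deep, it has the prescribed lengths, and $N-1$ is admissible.

By the Littlewood-Richardson rule, $V_M(\bl)\otimes V_M(\bmu)\otimes V_M(\bn^*)$ carries a form $\psi$ of type $\det^{-2}$: stack the three rectangles. Then $\phi\otimes\psi$ is a nonzero invariant form on the space $Y_M$ of Proposition~\ref{compare}, and it vanishes on $Y_{M-1}$ by (a). By (b) and Proposition~\ref{compare}(2), $\clmn(N-1)<\clmn(N)$. \epf

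\subsection{Good words}\label{words}
To reach the width we need determinants of controlled degree. Let $X$ be a diagram, not necessarily connected, with marked node $v$. We consider words whose letters are nodes. For a node $u$, the {\em $u$-weight} of a segment of a word is the sum of $-a_{uc}$ over its letters $c\neq u$, counted with repetition.

\begin{definition}
A word is {\em good} for $(X,v)$ if it contains $v$ and
\begin{enumerate}
\item between two consecutive occurrences of $v$, the $v$-weight is at least $1$;
\item between two consecutive occurrences of a letter $u\neq v$, the $u$-weight is at least $2$;
\item before the first and after the last occurrence of a letter $u\neq v$, the $u$-weight is at least $1$.
\end{enumerate}
\end{definition}
For simply laced diagrams, (2) is the homogeneity condition of \cite{KR}. Arms at $v$ in $X$ and the numbers $w_\pi(c)$ are defined as in Section~\ref{edge}.

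\begin{lemma}\label{exist}
Suppose no simple root of $X$ is longer than $\alpha_v$. Let $\gamma_c\in\ZZ_{\geq0}$ for $c\in X$. Let $1\leq R\leq j\leq\gamma_v$, and suppose that
\begin{equation}\label{armineq}
j\leq hR+\sum_{c\notin\pi}w_\pi(c)\gamma_c
\end{equation}
for every arm $\pi=(v_1,\ldots,v_h)$ at $v$. Then there are $R$ good words which together use $v$ exactly $j$ times and every node $c$ at most $\gamma_c$ times.
\end{lemma}
\pf We use induction on the number of nodes. Let $B$ be the set of neighbors of $v$. By \eqref{armineq} for the arm $(v)$, there are integers $0\leq m_c\leq\gamma_c$, $c\in B$, with sum $j-R$. Choose them so that the largest is as small as possible.

\medskip
\noindent{\bf Case 1:} $m_c\leq R+\sum_{c'\neq c}m_{c'}$ for all $c\in B$.

Take $m_c$ copies of each $c$ and $R-1$ distinct separators. No symbol outnumbers all the others together by more than one, so they can be put in a row with no two equal symbols adjacent. Cut the row at the separators into $R$ possibly empty pieces. Turn each piece $c_1\cdots c_t$ into the word $v\,c_1\,v\cdots v\,c_t\,v$. These words are good and use $v$ exactly $j$ times.

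\medskip
\noindent{\bf Case 2:} some $v'\in B$ has $m_{v'}>R+\sigma$, where $\sigma=\sum_{c\neq v'}m_c$.

Then $m_c=\gamma_c$ for all $c\in B\setminus\{v'\}$, since otherwise moving one unit from $v'$ to $c$ would lower the maximum. Put $R'=R+\sigma$ and $j'=m_{v'}=j-R'$, so that $R'<j'\leq\gamma_{v'}$. Let $X'$ be obtained from $X$ by deleting $v$ and $B\setminus\{v'\}$. We claim that there are $R'$ good words for $(X',v')$ which use $v'$ exactly $j'$ times and respect the bounds $\gamma_c$, except that condition (1) is waived if $a_{v'v}\leq-2$.

If $a_{v'v}\leq-2$, use words in the single letter $v'$. If $a_{v'v}=-1$, the hypothesis on lengths forces $a_{vv'}=-1$, and $\alpha_{v'}$ has the same length as $\alpha_v$. An arm $\pi'$ of length $h'$ at $v'$ in $X'$ then extends to the arm $(v,\pi')$ in $X$. For this arm \eqref{armineq} reads
$$j\leq(h'+1)(R+\sigma)+\sum_{c\in X'\setminus\pi'}w_{\pi'}(c)\gamma_c .$$
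Subtracting $R'$ gives \eqref{armineq} for $j'$, $R'$ and $\pi'$. The claim follows by induction.

In each of these $R'$ words, insert a $v$ at the beginning and a $v$ immediately after every $v'$. Call the results {\em blocks}. They contain $j'+R'=j$ letters $v$ in all, and at least two each. Join $\sigma+1$ of the blocks into one word, with a single letter between successive blocks, using each $c\in B\setminus\{v'\}$ exactly $\gamma_c$ times. With the other $R-1$ blocks, this makes $R$ words. We check that they are good.
\begin{itemize}
\item Two consecutive letters $v$ enclose a $v'$ or a joining letter.
\item Each joining letter has a whole block on either side, hence at least two letters $v$.
\item Each $v'$ has a $v$ before it and a $v$ after it in its own block. This gives (3), and it gives (2) for occurrences in different blocks. Within a block, consecutive letters $v'$ enclose one $v$. That suffices if $a_{v'v}\leq-2$, and otherwise condition (1) for $X'$ supplies the missing weight.
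\item For the other letters of $X'$, conditions (2) and (3) hold within each block, and (3) gives (2) across blocks. \epf
\end{itemize}

\begin{lemma}\label{det1}
Suppose a good word for $(X,d)$ uses each node $c$ exactly $\delta_c$ times, and let $M=\delta_d$. Then $(U_M)_\delta$ carries a form of type $\det$.
\end{lemma}
\pf Insert one letter $d+1$ between every two consecutive letters $d$. Then insert one letter $d+2$ between every two consecutive letters $d+1$, and so on. This gives a word $\mathbf{w}$ on $X_n$, $n=d+M-1$, which uses $d+i$ exactly $M-i$ times. It has two properties.
\begin{itemize}
\item For {\em every} letter $u$, consecutive occurrences enclose $u$-weight at least $2$.
\item Every tail letter has a neighbor before its first and after its last occurrence.
\end{itemize}
Both properties survive the interchange of two successive distinct letters that are not joined in the diagram. Let $C$ be the set of words obtained from $\mathbf{w}$ by such interchanges. Let $\phi$ be the linear form on the free associative algebra in $f_1,\ldots,f_n$ which is $1$ on the monomials in $C$ and $0$ on all others.

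The form $\phi$ kills the ideal of Serre relations. For two nodes that are not joined, this is the definition of $C$. For joined nodes $u,c$, every monomial of $(\mathrm{ad}\,f_u)^{1-a_{uc}}f_c$ either contains $f_uf_u$, or equals $f_uf_cf_u$ with $a_{uc}=-1$. Neither occurs in a word of $C$. So $\phi$ is a nonzero form on $U(\fn^-)$.

No word of $C$ begins or ends with a tail letter. Thus $\phi$ vanishes on $f_iU(\fn^-)$ and on $U(\fn^-)f_i$ for $i>d$. Since $U(\fn^-)=U_M\oplus\sum_{i>d}U(\fn^-)f_i$, the restriction of $\phi$ to $(U_M)_\delta$ is nonzero. It vanishes on $[f_i,U_M]$ for $i>d$, so it is a lowest weight vector of the dual module. It is supported on the $GL_M$-weight
$$M\epsilon_1-\sum_{i=1}^{M-1}(M-i)(\epsilon_i-\epsilon_{i+1})=(1,\ldots,1).$$
A lowest weight vector of $\fsl_M$-weight zero in a finite dimensional module is $\fsl_M$-invariant. Hence $\phi$ has type $\det$. \epf

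\subsection{Proof of Theorem~\ref{main2}(3)}\label{product}
We use the first tower of Section~\ref{towerZ}. Let $2\leq M\leq\wid(\gamma)$. By \eqref{Kinv} and (b), it is enough to find a nonzero invariant form on $(U_M)_\gamma$ that vanishes on $(U_{M-1})_\gamma$.

Apply Lemma~\ref{exist}, with $R=1$ and $j=M$, to the side containing $\xi$, and then apply Lemma~\ref{det1}. We get a form $\phi_\xi$ of type $\det$ on $(U_M)_\delta$, where $\delta\leq\gamma$ is supported on that side and $\delta_\xi=M$. Seen from the other side the string is reversed, which exchanges $V_M$ and $V_M^*$. So we also get a form $\phi_\eta$ of type $\det^{-1}$ on $(U_M)_{\delta'}$, where $\delta'\leq\gamma$ is supported on the side of $\eta$ and $\delta'_\eta=M$.

The coproduct makes the graded dual of $U_M$ a commutative algebra. By the Poincar\'e-Birkhoff-Witt theorem it is a polynomial ring. The group $GL_M$ acts on it by automorphisms, and restriction to $U_{M-1}$ is a ring homomorphism. Hence $\phi_\xi\phi_\eta$ is a nonzero invariant, and it vanishes on $U_{M-1}$ by (a).

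It remains to correct the degree. The difference $\gamma-\delta-\delta'$ is a nonnegative integer combination of $\alpha_\xi+\alpha_\eta$ and the $\alpha_c$ with $c\neq\xi,\eta$. There is a nonzero invariant form in each of these degrees. Indeed the component of degree $\alpha_c$ is the trivial module $\CC f_c$, and the component of degree $\alpha_\xi+\alpha_\eta$ contains $\fu_M^\xi\,\fu_M^\eta\cong V_M\otimes V_M^*$. Multiplying $\phi_\xi\phi_\eta$ by suitable powers of these forms gives the required form of degree $\gamma$. \epf

\subsection{Further consequences}
The same argument shows that a stable range free of the depth is a special feature of diagrams with a tail.

\begin{corollary}
Suppose the stretched edge of $Z$ is a bridge. Then $k(\gamma)$ is bounded independently of $\gamma$ if and only if one of the two sides is of type $A$.
\end{corollary}
\pf A side of type $A$ with $h$ nodes is an arm of cost $h$, so $k(\gamma)\leq h-1$. Suppose neither side is of type $A$, and let $M\geq2$. Lemma~\ref{det2} gives forms of types $\det^2$ and $\det^{-2}$ from the two sides. As in Section~\ref{product}, their product is a nonzero invariant that vanishes on $U_{M-1}$. Its degree $\gamma$ has $\gamma_\xi=\gamma_\eta=2M$ and $k(\gamma)\geq M-1$. \epf

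We close with three other situations to which the upper bounds apply.
\begin{enumerate}
\item {\em Several factors.} Proposition~\ref{compare} allows any $m\geq2$. Define deep weights using $\lambda_1+\cdots+\lambda_m-\nu$. The argument of Section~\ref{towerX} shows that the multiplicity of $L(\nu\rn)$ in $L(\lambda_1\rn)\otimes\cdots\otimes L(\lambda_m\rn)$ is constant for admissible $n\geq l_\nu+r_{\lambda_1}+\cdots+r_{\lambda_m}-1$. Stabilization was proved in \cite[Section 5.2]{KV} without an explicit range.

\item {\em Branching.} If only $\mu$ is required to have large labels, the proof of Proposition~\ref{compare} identifies $\clmn[k]$ with the dimension of the space of $\fsl_{k+1}$-invariants of weight $\lambda-\gamma^{(k)}$ in $L(\lambda)$. These are the branching multiplicities of \cite{V,W}, so they too are constant for $k\geq k(\gamma)$.

\item {\em Several strings.} If several edges are stretched, as in \cite{W}, Theorem~\ref{main2} applies to one at a time. The multiplicities are constant once each string of depth $s_i$ has at least $s_i-1$ new nodes.
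\end{enumerate}

\end{document}
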